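\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathbb J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Low-temperature asymptotics of the classical Kitaev model]{Singular ground states and low-temperature asymptotics of the classical Kitaev model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the low-temperature behavior of the classical version of Kitaev's model \cite{kitaev,BSS}, a basic example of a frustrated magnet. A unit vector $S_v\in\R^3$ is placed at each of the $N$ vertices of a trivalent lattice, and each of its three components $S_v^e$ interacts along one edge $e$. The partition function is the Laplace integral
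\begin{equation}\label{eq:Z}
Z(T)=\int_{(\mathbb S^2)^N}e^{-H(S)/T}\prod_v d\sigma(S_v),\qquad H(S)=\frac N2-\sum_{e=uv}S_u^eS_v^e,
\end{equation}
where $\sigma$ is surface measure, and we are interested in the limit $T\to0^+$.

Baskaran, Sen and Shankar \cite{BSS} found that every dimer covering of the lattice gives rise to ground states, called Cartesian. This leads to the question whether thermal fluctuations select these states, by the mechanism known as order by disorder \cite{villain}. Chandra, Ramola and Dhar \cite{CRD} parametrized all ground states on the honeycomb lattice. On the basis of physical arguments and simulations they concluded that there is no selection, and derived the limiting measure. The corresponding count of modes predicts an energy $3T/4$ per spin, that is, a zero-temperature specific heat $3/4$; see also \cite{SJGT}. The same value has recently been found in a magnetic field, by mode counting and simulation \cite{MMPR}.

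To our knowledge none of these predictions has been proved. The rigorous spin-wave theory of \cite{BCK,BCN} concerns models whose ground states have few continuous parameters. Here the number of parameters is proportional to $N$, and the ground states form a singular variety. At a Cartesian state a third of the expected quadratic modes are missing. Singularities of this kind are expected to change the specific heat of other frustrated magnets \cite{CHS,MC}, and they affect the low-energy physics of small Kitaev clusters \cite{SKBG}. For \eqref{eq:Z} the power counting per spin at a Cartesian state is exactly marginal, so that logarithms of the temperature matter.

We shall get around this difficulty by separating the scales on which the spin components approach zero, which yields estimates that are uniform in $N$. As a result we prove that, on the infinite honeycomb lattice, the energy per spin is at most $3T/4$ and is asymptotic to $3T/4$. We obtain the same exponent for the free energy in a magnetic field. On each torus of the honeycomb or the three-dimensional hyperhoneycomb lattice we prove that there is no selection, and that the limiting measure is the one of \cite{CRD}. On the square--octagon lattice, by contrast, logarithms are present, and Cartesian states are selected in the thermodynamic limit. The precise statements are Theorems \ref{thm:finite} and \ref{thm:main}. The selection problem on the infinite honeycomb lattice is solved only in part: we exclude every singular stratum except the Cartesian one.

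\section{Ground states and the moment map}

Let $\Gamma=(V,E)$ be a finite, connected, simple, bipartite, trivalent graph with $N$ vertices, so that $|E|=3N/2$. We index the components of $S_v$ by the edges at $v$. Since $|S_v|=1$,
\[
H(S)=\frac12\sum_{e=uv}(S_u^e-S_v^e)^2 .
\]
The signs of the couplings in \eqref{eq:Z} are immaterial, because $\sigma$ is invariant under the change of sign of one component. The ground states are the vectors $s\in\R^E$ with
\[
\J_v(s):=\sum_{e\ni v}s_e^2=1\qquad\text{for all }v\in V.
\]
Up to a factor, $\J$ is the restriction to $\R^E$ of the moment map of the natural action of the torus $U(1)^V$ on $\mathbb C^E$. We shall always write $x_e=s_e^2$ and $s_v=(s_e)_{e\ni v}\in\R^3$. In the variables $x$ the ground states form the polytope
\[
\mathcal P=\Big\{x\in[0,\infty)^E:\ \sum_{e\ni v}x_e=1\text{ for all }v\Big\}.
\]
As $\Gamma$ is connected and bipartite, the map $x\mapsto\J$ has rank $N-1$, and $\dim\mathcal P=N/2+1$. The rank of $d\J$ drops when the edges with $s_e\ne0$ no longer connect $V$. A ground state is \emph{Cartesian} if $x$ is the indicator function of a perfect matching.

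We shall consider two types of graphs.
\begin{itemize}
\item[(A)] Every set of $k$ vertices with $3\le k\le N/2$ is joined to its complement by at least five edges.
\item[(B)] $\Gamma$ is a square--octagon torus. It arises from the grid $(\Z/n\Z)^2$, with $n\ge6$ even, by replacing each vertex by a $4$-cycle. We call these cycles \emph{squares}, their edges \emph{sides}, and the other edges \emph{links}.
\end{itemize}

\begin{lemma}\label{lem:cuts}
A vertex-transitive graph $\Gamma$ of girth at least $6$ is of type \emph{(A)}. In a graph of type \emph{(B)}, the only sets violating condition \emph{(A)} are the squares.
\end{lemma}

\begin{proof}
A set of $k$ vertices spanning a forest has at least $k+2$ outgoing edges. If a set violates (A), then both it and its complement therefore contain a cycle. By a theorem of Nedela and \v Skoviera \cite{NS}, in a connected vertex-transitive trivalent graph the size of an edge cut separating two cycles is at least the girth. This proves the first assertion.

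In type (B), let $U$ violate (A). A square split by $U$ contributes two edges to the cut, so at most two squares are split. Move each of them entirely to a side that contains at least two of its vertices. This moves at most four vertices and does not increase the cut. In $(\Z/n\Z)^2$ every split row or column contributes two edges to a cut, so a cut with at most four edges is empty or isolates one vertex. Hence $k=|U|\le8$. The only cycles of length at most $8$ are the squares and octagons. Thus $U$ spans at most $2$ edges if $k=3$, at most $k$ edges if $k\le7$, and at most $9$ edges if $k=8$. But it spans at least $3k/2-2$ edges, which forces $U$ to be a square.
\end{proof}

In particular, the quotients of the honeycomb lattice, and of the hyperhoneycomb lattice \cite{MS}, by $n$ times their translation lattice are of type (A) for large even $n$. These are the tori meant below.

From now on we put $\eps=\sqrt T$. Except in Section \ref{sec:RP} and in the monotonicity statements derived from it, we assume $T\le T_0$ for a small absolute constant $T_0\le1/4$. The letters $c,C$ denote positive constants independent of $\Gamma$ and $T$. Let $g_t$ be the centered Gaussian density of variance $t$, and set
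\[
W(T)=(2\pi T)^{-3N/4}Z(T)=\int\prod_{e=uv}g_T(S_u^e-S_v^e)\prod_vd\sigma(S_v).
\]
We insert $g_T(a-b)=\int g_{T/2}(a-s)g_{T/2}(s-b)\,ds$ on each edge and integrate over the spins in polar coordinates. This gives
\begin{equation}\label{eq:W}
W(T)=\int_{\R^E}\prod_vF(s_v)\,ds,\qquad
F(y)=\frac{e^{-(r-1)^2/T}}{\sqrt{\pi T}}\cdot\frac{1-e^{-4r/T}}r,\quad r=|y|.
\end{equation}
It also defines a joint law of $(S,s)$, whose expectation we denote by $\E$. The marginal of $S$ is the Gibbs measure, and that of $s$ has density $W^{-1}\prod_v F(s_v)$. Given $S$, the variable $s_e$ is Gaussian with mean $(S_u^e+S_v^e)/2$ and variance $T/4$. Therefore
\begin{equation}\label{eq:close}
\E\sum_v|s_v-S_v|^2=\E H+\tfrac34NT .
\end{equation}

\begin{lemma}\label{lem:F}
One has $F(y)\le C\eps^{-1}e^{-|r^2-1|/\eps}$ for all $y$, and $F(y)\ge c\,\eps^{-1}$ if $|r^2-1|\le\eps$.
\end{lemma}

\begin{proof}
The lower bound is clear from \eqref{eq:W}. Put $w=|r-1|/\eps$. The last factor of $F$ is at most $2$ if $r\ge1/2$, and at most $4/T\le16w^2$ otherwise. Hence $F\le C\eps^{-1}e^{-3w^2/4}$. On the other hand, $|r^2-1|/\eps\le2w+\eps w^2\le\frac34w^2+4$.
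\end{proof}

\section{The separation of scales}

Let $\Gamma$ be of type (A) or (B). We shall cut $\R^E$ into dyadic sectors, estimate \eqref{eq:W} on each of them, and reduce the resulting exponent to a count of edge cuts. The method goes back to Hepp \cite{hepp}. Its use for bounds that are exponential in the size of a graph is due to Feldman, Magnen, Rivasseau and S\'en\'eor \cite{FMRS}, for convergent Feynman amplitudes. In our situation there are, in addition, marginal subgraphs everywhere.

\subsection*{Decomposition}
Choose the integer $J$ with $2^{-J}\le\eps<2^{1-J}$, and define the \emph{scale} of an edge by
\[
j_e=\min\big(J,\max(0,\lfloor\log_2(1/x_e)\rfloor)\big).
\]
Then
\begin{equation}\label{eq:scale}
\min(1,x_e)\le2^{-j_e}\le2(x_e+\eps).
\end{equation}
Let $l_v\le m_v\le n_v$ be the scales of the three edges at $v$. For $j\in\{0,\dots,J\}^E$ denote by $W_j$ the integral \eqref{eq:W} restricted to the sector with scales $j$. If $l_v\ge3$, then $\J_v\le3/8$, and so $e^{-|\J_v-1|/4\eps}\le C\eps\le 2C\,2^{-l_v}$. Moreover, $e^{-|\J_v-1|/2\eps}\le e^{1-\J_v}$. Lemma \ref{lem:F} thus gives in all cases
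\begin{equation}\label{eq:F}
F(s_v)\le C\,\big(\eps^{-1}e^{-|\J_v-1|/4\eps}\big)\,e^{-\J_v}\,2^{-l_v}.
\end{equation}

\subsection*{Integration along a spanning tree}
For $1\le i\le J$ put $E_i=\{e:j_e\ge i\}$. Let $\Gamma_i=(V,E\setminus E_i)$ have $c_i$ components, of which $z_i$ are isolated vertices. Choose a spanning tree $\tau$ of $\Gamma$ greedily, adding edges in the order of increasing scale. It contains a spanning forest of each $\Gamma_i$, so that $|\tau\cap E_i|=c_i-1$.

For $0\le k\le J$ and $b\in\R$ we have
\begin{equation}\label{eq:edge}
\int_{\{j_e=k\}}\eps^{-1}e^{-|s_e^2-b|/4\eps}\,ds_e\le C2^{k/2},\qquad
\int_{\{j_e=k\}}e^{-s_e^2}\,ds_e\le C2^{-k/2}.
\end{equation}
For $k<J$ the first bound follows by passing to the variable $x_e>2^{-k-1}$. For $k=J$ it follows from the length of the domain. The second bound is immediate.

Fix a root $o\in V$ and insert \eqref{eq:F} into $W_j$. At the root we bound the parenthesis in \eqref{eq:F} by $\eps^{-1}$, and we bound $\prod_ve^{-\J_v}$ by $\prod_{e\notin\tau}e^{-s_e^2}$. We then integrate over the edges of $\tau$ in the order of increasing distance from $o$. When an edge is reached, its variable occurs only in the parenthesis belonging to its outer endpoint, and the first bound in \eqref{eq:edge} applies. The second bound takes care of the remaining edges. We obtain
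\begin{equation}\label{eq:sector}
W_j\le C^N\eps^{-1}2^{-\Phi(j)},\qquad
\Phi(j)=\frac12\sum_{e\in E}j_e-\sum_{e\in\tau}j_e+\sum_vl_v=\sum_{i=1}^J\phi_i,
\end{equation}
where $\phi_i=\frac12|E_i|-c_i+1+z_i$.

\subsection*{Reduction}
For a component $K$ of $\Gamma_i$ let $\partial K$ be the number of pairs $(v,e)$ with $v\in K$ and $v\in e\in E_i$. Since $\sum_K\partial K=2|E_i|$,
\begin{equation}\label{eq:phi}
\phi_i=1+\sum_K\Big(\frac{\partial K}4-1+\mathbf 1_{\{|K|=1\}}\Big).
\end{equation}
We call $K$ \emph{neutral} if it is a single edge or, in type (B), a square with its four sides. In both cases $\partial K=4$, and $K$ does not contribute to \eqref{eq:phi}. Let $b_i$ be the sum of $\partial K$ over the components that are not neutral.

\begin{lemma}\label{lem:phi}
One has $\phi_i\ge b_i/20$, and $\phi_i\ge1/4$ if $E_i\neq\emptyset$. In particular, $\Phi(j)\ge\frac14\max_e j_e$.
\end{lemma}

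\begin{proof}
An isolated vertex has $\partial K=3$ and contributes $3/4$. A non-neutral component with $3\le|K|\le N/2$ has $\partial K\ge5$, by (A) or Lemma \ref{lem:cuts}, and hence contributes at least $\partial K/20$. There is at most one component with more than $N/2$ vertices. If there is none, then $\phi_i\ge1+b_i/20$. If there is one, then together with the leading $1$ in \eqref{eq:phi} it contributes $\partial K/4$. This is at least $1/4$ when $E_i\ne\emptyset$, because $\Gamma$ is connected.
\end{proof}

\section{Summation over the sectors. The first fundamental theorem}

Neutral components cost nothing, so one might expect a factor $J\asymp\log(1/T)$ for each dimer of a Cartesian state. We shall see that these factors are absent, because the scales of neighboring vertices are tied to each other. Only the squares have a free scale.

Let $a_v$ be the number of $i$ for which the component of $v$ in $\Gamma_i$ is a neutral square. Thus $a_v=0$ in type (A), and $a_v$ is constant on each square in type (B). Put $r_v=n_v-m_v-a_v$ and
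\[
\Psi(j)=\sum_v(l_v+r_v)+\sum_{uv\in E}|n_u-n_v| .
\]

\begin{lemma}\label{lem:psi}
One has $r_v\ge0$ and $\Psi\le60\,\Phi$.
\end{lemma}

\begin{proof}
Let $d_i(v)$ be the number of edges of $E_i$ at $v$. Then $l_v$, $n_v-m_v$ and $n_v$ count the indices $i$ with $d_i(v)=3$, $d_i(v)=1$ and $d_i(v)\ge1$, respectively. The vertices of a neutral square have $d_i=1$, so $r_v\ge0$.

Call $v$ exceptional at level $i$ if $d_i(v)\ge1$ and its component is not neutral. There are at most $b_i$ such vertices. At each level counted by $l_v+r_v$ the vertex $v$ is exceptional. Next, $|n_u-n_v|$ counts the levels at which $d_i$ vanishes at exactly one end of $uv$, say at $u$. Then $u$ and $v$ lie in one component of $\Gamma_i$. It contains a vertex of degree $3$, so it is not neutral, and $v$ is exceptional. At a given level each exceptional vertex is counted in this way by at most two edges. Hence $\Psi\le3\sum_ib_i\le60\,\Phi$ by Lemma \ref{lem:phi}.
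\end{proof}

\begin{theorem}\label{thm:I}
If $\Gamma$ is of type \emph{(A)}, then
\begin{equation}\label{eq:I}
\int_{\R^E}2^{\Phi/2}\prod_vF(s_v)\,ds\le C^N\eps^{-1}.
\end{equation}
If $\Gamma$ is of type \emph{(B)}, mark one vertex $v(q)$ in each square $q$. Let either $y_q=a_{v(q)}$ for all $q$, or $y_q=m_{v(q)}$ for all $q$. Then \eqref{eq:I} holds for the integral over any set on which the values of all the $y_q$ are prescribed.
\end{theorem}

\begin{proof}
By \eqref{eq:sector} it suffices to show that $\sum_j2^{-\Phi(j)/2}\le C^N$. Lemmas \ref{lem:phi} and \ref{lem:psi} give
\[
\Phi/2\ge\Psi/240+n_o/16 .
\]
Fix a spanning tree independently of $j$. The numbers $n_v$ are determined by $n_o$ and the increments $n_u-n_v$ along this tree. Given these and the $r_v$, the relation $m_v=n_v-r_v-a_v$ and the prescribed $y_q$ determine all $a_v$ and $m_v$. Given also the $l_v$, there remain at most $6^N$ possibilities for $j$. The sum is therefore at most $6^N$ times a product of $3N$ convergent geometric series.
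\end{proof}

\section{Monotonicity in the temperature. The second fundamental theorem}\label{sec:RP}

To pass from bounds for the free energy to the energy itself, we need $N^{-1}\log W$ to converge as $T\to0$ after the thermodynamic limit has been taken. In this section we consider the honeycomb lattice, with its edges labeled $1,2,3$ according to their direction.

We include a field $h\in\R^3$, and write $h^e$ for its component with the label of $e$. After the spins on the white sublattice are reversed, the antiferromagnetic Hamiltonian $\sum S_u^eS_v^e-\sum h\cdot S_v$ becomes, up to a constant,
\[
H_h(S)=\frac12\sum_{e=uv}(S_u^e-S_v^e-h^e)^2,\qquad u\text{ black},\ v\text{ white}.
\]
Let $Z_h$ be its partition function, and put
\[
P_h(T)=\lim_{N\to\infty}N^{-1}\log Z_h(T),\qquad p_h(T)=P_h(T)-\tfrac34\log(2\pi T).
\]

\begin{theorem}\label{thm:II}
For all $h\in\R^3$ and $0<T'\le T$ one has $p_h(T)\le p_0(T')$.
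\end{theorem}

This is a form of Gaussian domination \cite{FSS,FILS}. A rectangular torus admits the required reflections for only one of the three edge directions. We shall therefore work with free energies per site, which allows us to change the torus.

\begin{proof}
Let $\mathcal K$ be the finite set consisting of the kernel $k_0(a,b)=g_{T'}(a-b)$ and the kernels $g_T(a-b\pm h^\alpha)$, $\alpha=1,2,3$. It is closed under transposition. Taking Fourier transforms, one sees that every $k\in\mathcal K$, as an operator on $L^2(\R)$, has the form
\begin{equation}\label{eq:factor}
k=k_0^{1/2}\,U\,k_0^{1/2},\qquad\|U\|\le1,
\end{equation}
where $k_0^{1/2}$ is convolution with $g_{T'/2}$.

A \emph{pattern} $\mathbf k$ is a doubly periodic assignment of kernels $k_e\in\mathcal K$ to the edges. Define
\[
p(\mathbf k)=\lim_{N\to\infty}\frac1N\log\int\prod_{e=uv}k_e(S_u^e,S_v^e)\prod_vd\sigma(S_v).
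\]
The functions $\log k$ are bounded on $[-1,1]^2$. Hence the limit exists and is the same along all sequences of tori with fixed side directions and growing side lengths. Let $\rho(\mathbf k)$ be the proportion of edges with $k_e\neq k_0$. For the same reason there is a least $\theta\in[0,\infty)$ such that
\[
p(\mathbf k)-p_0(T')\le\theta\rho(\mathbf k)\qquad\text{for all patterns }\mathbf k .
\]
It suffices to prove that $\theta=0$.

Given $\mathbf k$, call vertical an edge direction which carries at least a third of the edges with $k_e\ne k_0$. The other edges form horizontal zigzag rows. Take a rectangular torus compatible with the periods, having $2M$ rows of $2L$ vertices. Split the kernels of the vertical edges as in \eqref{eq:factor}. Integration over the spins of row $t$, together with the adjacent factors $k_0^{1/2}$, defines a Hilbert--Schmidt operator $A_t$ between two copies of $L^2(\R^L)$. With certain contractions $U_t$, the integral defining $p(\mathbf k)$ equals
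\[
\tr(A_1U_1\cdots A_{2M}U_{2M})\le\prod_{t=1}^{2M}\big(\tr(A_tA_t^*)^M\big)^{1/2M},
\]
where we used H\"older's inequality for Schatten norms.

Now $\tr(A_tA_t^*)^M$ is the integral for the pattern $\mathbf k^{(t)}$ obtained by reflecting row $t$ repeatedly in the lines bisecting the vertical edges, and putting $k_0$ on all vertical edges. Here we use that $\sigma$ is invariant under permutations of the components. As $L,M\to\infty$, only finitely many such patterns occur, so $p(\mathbf k)$ is at most the average of the $p(\mathbf k^{(t)})$. By the choice of the vertical direction, the average of the $\rho(\mathbf k^{(t)})$ is at most $\frac23\rho(\mathbf k)$. Consequently $\theta\le\frac23\theta$, and $\theta=0$.
\end{proof}

\section{Asymptotics for the partition function}

We now complement the preceding upper bounds by lower bounds. They rest on the following observation.

\begin{lemma}\label{lem:vol}
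Let $A:\R^n\to\R^m$ be linear of rank $k$, with $|Ay|_\infty\le K|y|_\infty$. Then the set $\{|y|_\infty\le\delta,\ |Ay|_\infty\le\eps\}$ has volume at least $\delta^n(1+2K\delta/\eps)^{-k}$.
\end{lemma}

\begin{proof}
The image of the cube $\{|y|_\infty\le\delta/2\}$ lies in a ball of radius $K\delta/2$ of a $k$-dimensional normed space. It is thus covered by at most $(1+2K\delta/\eps)^k$ balls of radius $\eps/2$. Take the ball whose preimage in the cube has the largest volume, and translate one point of this preimage to the origin.
\end{proof}

\begin{proposition}\label{prop:bounds}
In type \emph{(A)} one has $c^N\le\eps W\le C^N$. In type \emph{(B)} one has
\[
c^NJ^{N/4}\le W\le C^N\eps^{-1}J^{N/4}.
\]
\end{proposition}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:I}, since $\Phi\ge0$ and each $y_q$ takes at most $J+1$ values.

By Lemma \ref{lem:F}, $W$ is at least $(c/\eps)^N$ times the integral of $\prod_e x_e^{-1/2}$ over the set where $|\J_v-1|\le\eps$ for all $v$. Write $x_e=\frac13+y_e$, and apply Lemma \ref{lem:vol} to the map $x\mapsto\J$, with $k=N-1$, $K=3$ and $\delta=1/6$. The integral is at least $c^N\eps^{N-1}$, which settles type (A).

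In type (B), let $x_e\le\eps/2$ on all links. On the consecutive sides of each square let
\[
x_1=y\in[\eps,\tfrac12],\qquad x_3\in[y,y+\tfrac\eps4],\qquad x_2,x_4\in[1-y-\tfrac\eps4,1-y].
\]
Then $|\J_v-1|\le\eps$. There are two links per square, and together they contribute at least $c\eps$. The sides contribute at least $c\eps^3\int_\eps^{1/2}dy/y$. The integral is therefore at least $(c\eps^4J)^{N/4}$.
\end{proof}

By Jensen's inequality, $e^{\E H/2T}\le Z(2T)/Z(T)$. After halving $T_0$, Proposition \ref{prop:bounds} and \eqref{eq:close} therefore imply
\begin{equation}\label{eq:energy}
\E H\le CNT,\qquad\E\sum_v|s_v-S_v|^2\le CNT .
\end{equation}
This holds in type (A), and in type (B) as soon as $N\ge\log(1/T)$.

\begin{proposition}\label{prop:field}
If $|h|<2$ and $h$ does not lie on a coordinate axis, then $p_h(T)$ is bounded below as $T\to0$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $h$. Choose $w\perp h$ with $|w|^2=1-|h|^2/4$ and $h^\alpha w^\alpha\neq0$ for some $\alpha$. The unit vectors $a=w+h/2$ on the black and $b=w-h/2$ on the white vertices form a zero of $H_h$, and $|a^\alpha|\ne|b^\alpha|$. Use charts on $\mathbb S^2$ centered at $a$ and $b$, and write $G(z)=(S_u^e-S_v^e-h^e)_e$ with $z\in\R^{2N}$.

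The differential $A=DG(0)$ is a convolution operator with a $3\times4$ matrix symbol $\hat A(\xi)$. A left null vector of $\hat A(\xi)$ is a multiple of $a$, and becomes a multiple of $b$ after its entries are multiplied by phases. Since $|a|=|b|$ and $|a^\alpha|\ne|b^\alpha|$, it vanishes. The smooth symbol $\hat A^*(\hat A\hat A^*)^{-1}$ has summable Fourier coefficients. It thus defines a right inverse $R$ of $A$ which is bounded in the supremum norm, uniformly in the torus.

Put $\Theta(z)=z+R(G(z)-Az)$, so that $G=A\circ\Theta$. For some $\delta>0$ independent of $N$, the operator $D\Theta-I$ has norm at most $1/2$ on $\ell^\infty$ whenever $|z|_\infty\le2\delta$. On this cube $|\det D\Theta|\le(3/2)^{2N}$, and by the contraction principle its image contains $\{|y|_\infty\le\delta\}$. By Lemma \ref{lem:vol}, the set $\{|G|_\infty\le\eps\}$ has measure at least $c^N\eps^{3N/2}$. On this set $H_h\le3NT/4$, and the assertion follows.
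\end{proof}

We can now determine the limit in finite volume. Let $dx$ be Lebesgue measure on $\mathcal P$ in the coordinates $x_e$, where $e$ runs through the complement of a spanning tree.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be of type \emph{(A)}. Then $I_\Gamma=\int_{\mathcal P}\prod_ex_e^{-1/2}\,dx$ is finite, and
\[
Z(T)\sim\frac{2^{N-1}I_\Gamma}{\sqrt{\pi NT}}\,(2\pi T)^{3N/4},\qquad T\to0^+ .
\]
The Gibbs measure converges weakly to the law of the ground state $s_e=\pm\sqrt{x_e}$, where the signs are independent and uniform, and $x$ has the law $\nu=I_\Gamma^{-1}\prod_ex_e^{-1/2}dx$. In particular, the limit has full support in the set of ground states, and gives no weight to the set where some component vanishes. Moreover, whatever the size of $\Gamma$,
\begin{equation}\label{eq:cart}
\nu\{x:\ x_e>1-r\text{ on all edges of some perfect matching}\}\le2r,\qquad0<r\le\tfrac12 .
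\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be a bounded continuous function on $\R^E$ which vanishes where $\min_e x_e\le\delta$. In each orthant take as coordinates the $x_e$ outside the tree and $w_v=(\J_v-1)/2\eps$, $v\ne o$. The passage from the tree variables to $(\J_v)_{v\neq o}$ has determinant $\pm1$. Since $\Gamma$ is bipartite, $w_o$ is a sum of the other $w_v$ with signs. By \eqref{eq:W}, $\eps F(s_v)\to\pi^{-1/2}e^{-w_v^2}$, and Lemma \ref{lem:F} provides an integrable majorant. Evaluating the Gaussian integral, we find
\[
\eps\int f\prod_vF(s_v)\,ds\ \longrightarrow\ \frac{2^{N-1}}{\sqrt{\pi N}}\int_{\mathcal P}2^{-|E|}\sum_{\pm}f(\pm\sqrt x)\prod_ex_e^{-1/2}\,dx .
\]
Where $\min_e x_e\le\delta$, Lemma \ref{lem:phi} and \eqref{eq:scale} give $2^{-\Phi/2}\le(2\delta+2\eps)^{1/8}$. By Theorem \ref{thm:I}, this set contributes at most $C^N(\delta+\eps)^{1/8}$ to $\eps W$. Letting $\delta\to0$, we obtain the finiteness of $I_\Gamma$, the asymptotics of $Z$, and the convergence of the law of $s$. That of $S$ follows from \eqref{eq:energy}.

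For a perfect matching $m$ let $\mathcal P_m(r)=\{x\in\mathcal P:x_e>1-r\text{ for }e\in m\}$. The dilation about $\mathbf 1_m$ with factor $\lambda=1/2r$ maps $\mathcal P_m(r)$ onto $\mathcal P_m(1/2)$. Its Jacobian is $\lambda^{N/2+1}$. It multiplies the weight of the $N$ edges outside $m$ by $\lambda^{-N/2}$, and does not decrease the weight of the others. Hence $\nu(\mathcal P_m(r))\le2r\,\nu(\mathcal P_m(1/2))$. The sets $\mathcal P_m(1/2)$ are disjoint, and \eqref{eq:cart} follows.
\end{proof}

\section{Statement of the main result}

We finally turn to the thermodynamic limit. By $e(T)$ we denote any limit point of $N^{-1}\E H$ as $N\to\infty$ at fixed $T$. A \emph{limit state} is a weak limit of the periodically extended Gibbs measures in zero field, along a sequence of tori and temperatures with $T\to0$ and $N\ge\log(1/T)$. By a diagonal argument, this includes all states obtained by letting first $N\to\infty$ and then $T\to0$. By \eqref{eq:energy} and vertex-transitivity, a limit state is carried by ground states, and it is also the limit of the laws of $s$.

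\begin{theorem}\label{thm:main}
\emph{(i)} On the honeycomb lattice, $P_0(T)-\frac34\log T$ is non-increasing in $T$ and has a finite limit as $T\to0^+$. The energy per spin satisfies
\[
e(T)\le\frac34T\quad\text{for all }T>0,\qquad\lim_{T\to0^+}\frac{e(T)}T=\frac34 .
\]
If $|h|<2$ and $h$ does not lie on a coordinate axis, then $P_h(T)=\frac34\log T+O(1)$.

\emph{(ii)} On the honeycomb and the hyperhoneycomb lattice, $c^N\le Z(T)/T^{3N/4-1/2}\le C^N$. In every limit state, almost surely either the configuration is Cartesian, or no component of any spin vanishes. In the second case, for each finite set $\Lambda$ of edges, the conditional law of $(x_e)_{e\in\Lambda}$ given the other $x_e$ has density proportional to $\prod_{e\in\Lambda}x_e^{-1/2}$ on the polytope of admissible values.

\emph{(iii)} On the square--octagon lattice, for $N\ge\log(1/T)$,
\[
\frac1N\log Z(T)=\frac34\log T+\frac14\log\log\frac1T+O(1).
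\]
Every limit state is carried by the Cartesian states in which two opposite sides of each square belong to the matching.
\end{theorem}

\begin{proof}
(i) By Theorem \ref{thm:II} the function $p_0$ is non-increasing, and by Proposition \ref{prop:bounds} it is bounded near $0$. The assertion on $P_h$ follows from this, Theorem \ref{thm:II} and Proposition \ref{prop:field}. Since $\log Z$ is convex in $1/T$, we have $P_0(T/\lambda)\ge P_0(T)-(\lambda-1)e(T)/T$ for $\lambda>0$. Equivalently,
\[
(\lambda-1)\frac{e(T)}T\ge\frac34\log\lambda+p_0(T)-p_0(T/\lambda).
\]
For $\lambda<1$ the last difference is non-negative, and $\lambda\uparrow1$ gives $e(T)\le3T/4$. For fixed $\lambda>1$ it tends to zero with $T$, and $\lambda\downarrow1$ then gives $\liminf e(T)/T\ge3/4$.

(ii) The bounds for $Z$ are those of Proposition \ref{prop:bounds}. Together with Theorem \ref{thm:I} they give $\E\,2^{\Phi/2}\le C^N$. By Jensen's inequality and Lemma \ref{lem:psi}, $\E\Psi\le CN$. Vertex-transitivity now yields
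\[
\E(n_v-m_v)\le C,\qquad\E|n_u-n_v|\le C
\]
for every vertex $v$ and every edge $uv$.

Let $\alpha_v\le\beta_v$ be the two smallest of the $x_e$ at $v$. By \eqref{eq:scale} and Markov's inequality, for $\delta\ge\eps$ and $k\geq 1$ each of the open events
\[
\{\min(1,\beta_v)>2^{k+1}(\alpha_v+\delta)\},\qquad\{\min(1,\alpha_u)>2^{k+1}(\alpha_v+\delta)\}
\]
has probability at most $C/k$. This bound passes to a limit state $\mu$. Letting $\delta\to0$ and then $k\to\infty$, we see that $\mu$-almost surely $\alpha_v=0$ implies $\beta_v=0$, and $\alpha_u=0$ for all neighbors $u$ of $v$. The lattice is connected. Hence, if one component vanishes, every spin has two vanishing components, and the ground state is Cartesian.

At positive temperature the density of $x$ is $\prod_ex_e^{-1/2}$ times a function of $\J$. Multiply this law by $\prod_{e\in\Lambda}x_e^{1/2}$. Within the open set $\{x_e>0,\ e\in\Lambda\}$, the resulting measure is invariant under all translations supported in $\Lambda$ that preserve $\J$. This property can be tested on compactly supported continuous functions of finitely many variables, and so passes to $\mu$. The second alternative is preserved by these translations, and the formula for the conditional law follows.

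(iii) The formula for $\log Z$ follows from Proposition \ref{prop:bounds}. Let $y_q$ be either of the two families in Theorem \ref{thm:I}, and let $B$ be the number of squares with $y_q\le\sqrt J$. Each value of $(y_q)$ has probability at most $C^N\eps^{-1}J^{-N/4}$. Consequently
\[
\E J^{B/2}\le C^N\eps^{-1}J^{-N/4}\big((\sqrt J+1)\sqrt J+J\big)^{N/4}\le(2C)^N\eps^{-1}.
\]
Since $N\ge\log(1/T)$, Jensen's inequality gives $\E B\le CN/\log J$. By vertex-transitivity, each vertex $v$ satisfies $a_v>\sqrt J$ and $m_v>\sqrt J$ with probability at least $1-C/\log J$. The first inequality shows that the link at $v$ has a larger scale than the two sides. The second shows that the two smallest $x_e$ at $v$ are at most $2^{-\sqrt J}$. In the limit, therefore, $x_e$ vanishes on the link and on one side at every vertex.
\end{proof}

\begin{remark}
The simulations of \cite{CRD} indicate that the Cartesian alternative in (ii) has probability zero on the honeycomb lattice. We do not prove this. The bound \eqref{eq:cart} is uniform in the volume, but it concerns the whole torus, and does not exclude that most spins are close to the axes.
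\end{remark}

\end{document}
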